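\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bd}{\mathbf d}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uT}{\underline T}
\newcommand{\oT}{\overline T}
\newcommand{\ut}{\underline\tau}
\newcommand{\ot}{\overline\tau}
\newcommand{\WS}{\cF_{\rm WSNN}}
\newcommand{\TV}{d_{\rm TV}}
\DeclareMathOperator{\clip}{clip}
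\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Convergence Rate of Diffusion Models\\ for Factorizable Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwon, Kim, Ohn and Chae proved that a diffusion model, with its score fitted over sparse weight-sharing networks, estimates a $\beta$-H\"older density with $d$-variate factors at the rate $n^{-\beta/(2\beta+d)}$, up to logarithms. We give a short proof of their theorem. The score is a posterior mean of the Gaussian noise, and after truncation the posterior lives on a box. One Gauss--Legendre rule, mapped onto this box, computes the mean accurately at every noise level, both inside the support and across its boundary. The proof therefore needs neither a division of space and time into regions nor estimates for the diffused density and its derivatives. It also gives a somewhat stronger statement: no extra smoothness is assumed near the boundary, the depth is $O(\log n)$, and the logarithmic factor in the rate is $(\log n)^{5/2}$ in every dimension.
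\end{abstract}

\noindent\textbf{Keywords:} diffusion model, factorizable density, Gaussian quadrature, minimax optimality, weight-sharing neural network

\section{Introduction}

Let $X^1,\dots,X^n$ be independent draws from an unknown density $p_0$ on $[-1,1]^D$. If $p_0$ is only known to be $\beta$-H\"older, the minimax rate in total variation is $n^{-\beta/(2\beta+D)}$. Densities of Bayesian networks and Markov random fields have more structure. They are products
\begin{equation}\label{eq:factor}
p_0(x)=\prod_{I\in\cI}g_I(x_I),\qquad |I|\le d,
\end{equation}
and one may hope to replace $D$ by $d$ without knowing the collection $\cI$.

\citet{kwon} proved that diffusion models achieve this when the score is fitted over sparse weight-sharing neural networks. The obstacle is that the diffused density $p_t$ does not factorize. Their proof approximates $p_t$ and $\nabla p_t$ and then divides, in four regions of space and time. For small $t$ and interior points, it evaluates one shared network at all nodes of a product quadrature rule. Near the boundary, and again for large $t$, it builds local polynomial approximations in the manner of \citet{oko}. The fourth region is a tail, and switching networks join the pieces.

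In this paper, we prove the same theorem with a single formula for the score. Up to scale, the score is a weighted average of the noise over a box that depends on $(x,t)$. An average with positive weights hardly changes when the weights suffer a small \emph{relative} error, however small their total mass is. We may thus replace the weight by a polynomial, integrate that polynomial exactly by Gauss--Legendre quadrature, and replace it at the nodes by a network. This argument (Proposition~\ref{prop:quad}) takes the place of all four regional analyses. From the theory of neural networks we quote only the standard approximation theorem for H\"older functions.

The closest other result is that of \citet{fan}. They obtain the same rate for fully connected networks, and they were the first to dispense with boundary smoothness for this model. Their argument decomposes the diffused score into super-smooth and low-dimensional components. We need no such decomposition, because the factorization is used only to approximate $p_0$ itself. For unstructured densities on a cube, \citet{gao} combine a small-noise and a large-noise construction. For general compactly supported laws, \citet{mu} write the score as a softmax average of local Taylor approximations.

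Several of our ingredients are borrowed. Sharing one network among moving quadrature nodes is the idea of \citet{kwon}. Clipped limits of integration and the Taylor expansion of the Gaussian kernel appear in \citet{oko}. The stability of posterior means under a change of prior is used in other forms by \citet{lee} and \citet{gao}. The statistical part follows the usual route through entropy, an oracle inequality and Girsanov's theorem \citep{sh,oko,steph,kwon}. What we add is the combination of a clipped box, relative errors and an exact positive quadrature rule, which makes one construction valid everywhere.

Sections~\ref{sec:model}--\ref{sec:factor} describe the estimator and the model. Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} comments on their scope. The Appendix contains complete proofs, which use no lemma of \citet{kwon}.

\subsection{Notations and Definitions}

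We write $[m]=\{1,\dots,m\}$. The map $\clip_r$ projects each coordinate onto $[-r,r]$. Let $k$ be the largest integer strictly below $\beta$. A function $g$ belongs to $\cH^{\beta,K}(A)$ if the sup-norms of its partial derivatives of order at most $k$, together with the $(\beta-k)$-H\"older seminorms of those of order $k$, sum to at most $K$. On a cube, this implies
\begin{equation}\label{eq:holder}
|g(x)|\le K,\qquad |g(x)-g(y)|\le K\|x-y\|_\infty^{\beta\wedge1}.
\end{equation}
Total variation distance and Kullback--Leibler divergence are denoted by $\TV$ and $\KL$. Constants in $O(\cdot)$ and $\lesssim$ depend only on the fixed constants of the statement at hand, and never on $p_0$, $\cI$, $x$, $t$, $m$ or $n$. In the proofs, $m$ and $n$ are assumed to exceed a constant of this kind.

\section{Diffusion Models}\label{sec:model}

The forward process is $\mathrm dX_t=-\alpha_tX_t\dd t+\sqrt{2\alpha_t}\dd B_t$ with $X_0\sim p_0$. As in \citet{kwon}, the known function $\alpha$ satisfies $0<\ut\le\alpha_t\le\ot$, and its derivatives of every positive order are bounded by one. Put $\mu_t=\exp(-\int_0^t\alpha_s\dd s)$ and $\sigma_t=(1-\mu_t^2)^{1/2}$, so that
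\begin{equation}\label{eq:musigma}
e^{-\ot t}\le\mu_t\le e^{-\ut t},\qquad \sigma_t^2\le2\ot t,\qquad \sigma_t^{-2}\le1+(2\ut t)^{-1}.
\end{equation}
For each $t>0$ we may write $X_t=\mu_tX_0-\sigma_tZ$, where $Z\sim\cN(0,\mathbb I_D)$ is independent of $X_0$. Let $p_t$ be the density of $X_t$ and $f_0(x,t)=\nabla\log p_t(x)$ its score. Differentiating the Gaussian convolution gives
\begin{equation}\label{eq:tweedie}
\sigma_tf_0(x,t)=\E[Z\mid X_t=x].
\end{equation}

Given $0<\uT<\oT$, the loss and the score error of $f:\R^D\times\R\to\R^D$ are
\[
\ell_f(x)=\int_{\uT}^{\oT}\E\Big\|f(\mu_tx-\sigma_tZ,t)-\frac Z{\sigma_t}\Big\|_2^2\dd t,\qquad
\cE(f)=\int_{\uT}^{\oT}\!\!\int_{\R^D}\|f(x,t)-f_0(x,t)\|_2^2\,p_t(x)\dd x\dd t.
\]
By \eqref{eq:tweedie} and Pythagoras' theorem, $\E\ell_f(X_0)-\cE(f)$ does not depend on $f$ \citep{vincent}. The ERM estimator $\widehat f$ over a class $\cF$ is any measurable minimizer of $n^{-1}\sum_i\ell_f(X^i)$ over $\cF$. The density estimator $\widehat p$ is the density of $\widehat Y_{\oT-\uT}$, where
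\begin{equation}\label{eq:reverse}
\mathrm d\widehat Y_t=\alpha_{\oT-t}\big[\widehat Y_t+2\widehat f(\widehat Y_t,\oT-t)\big]\dd t+\sqrt{2\alpha_{\oT-t}}\dd B_t,\qquad \widehat Y_0\sim\cN(0,\mathbb I_D).
\end{equation}
The reversed process $X_{\oT-t}$ solves the same equation with $f_0$ in place of $\widehat f$ and initial density $p_{\oT}$ \citep{hp}.

\section{Sparse Weight-Sharing Neural Networks}\label{sec:wsnn}

Let $\rho$ be the coordinatewise ReLU. Fix a depth $L$, widths $\bd=(d_1,\dots,d_{L+1})$ and multiplicities $\bfm=(m_1,\dots,m_{L-1})$. Fix also a collection $\cP_\bfm$ of permutation matrices $Q_i^{(j)}$ and $R_i^{(j)}$, of orders $d_i$ and $d_{i+1}$, for $i<L$ and $j\in[m_i]$. The class $\WS(L,\bd,s,M,\cP_\bfm)$ of \citet{kwon} consists of the maps $v\mapsto W_L(f_{L-1}\circ\dots\circ f_1)(v)+b_L$ with
\begin{equation}\label{eq:layer}
f_i(v)=\rho\Big(\sum_{j=1}^{m_i}R_i^{(j)}\big(W_iQ_i^{(j)}v+b_i\big)\Big),
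\end{equation}
where the matrices $W_i$ and vectors $b_i$ have at most $s$ nonzero entries in total, each of absolute value at most $M$. A layer is \emph{ordinary} if $m_i=1$ and both permutations are identities. A network is ordinary if all its layers are.

\section{Factorizable Densities}\label{sec:factor}

Let $1\le d\le D$. The structural assumption is the following.
\begin{itemize}
\item[(\textbf F)] On $[-1,1]^D$, the density has the form \eqref{eq:factor} for some $\cI\subseteq2^{[D]}$, where $x_I=(x_i)_{i\in I}$.
\end{itemize}
It holds for a Bayesian network with at most $d-1$ parents per vertex, and for a positive Markov random field whose cliques have at most $d$ vertices.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

The density $p_0$ vanishes outside $[-1,1]^D$ and satisfies two conditions.
\begin{itemize}
\item[(\textbf S)] (\textbf F) holds, $p_0\in\cH^{\beta,K}([-1,1]^D)$, and $g_I\in\cH^{\beta,K}([-1,1]^{|I|})$ for all $I\in\cI$.
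\item[(\textbf L)] $p_0\ge\tau_1>0$ on $[-1,1]^D$.
\end{itemize}
\citet{kwon} assume in addition that derivatives of all orders are uniformly bounded near the boundary, which is their condition (\textbf B). We do not use it.

\subsection{Convergence Rate}

\begin{theorem}\label{thm:main}
Assume {\rm(\textbf S)} and {\rm(\textbf L)}. Let $\uT=n^{-\tau_{\min}}$ and $\oT=\tau_{\max}\log n$, where
\[
\tau_{\min}\ge\frac{2\beta}{(2\beta+d)(\beta\wedge1)},\qquad \tau_{\max}\ge\frac{\beta}{\ut(2\beta+d)}.
\]
There are constants $C_1,C_2,C_3\ge1$, depending only on $(\beta,d,D,K,\tau_1,\tau_{\min},\tau_{\max},\ut,\ot)$, with the following property. For every $n\ge C_3$ there is a class $\WS=\WS(L,\bd,s,M,\cP_\bfm)$, not depending on $p_0$ or $\cI$, with
\begin{gather*}
L\le C_1\log n,\qquad \|\bd\|_\infty\le C_1n^{\frac{d(D+1)}{2\beta+d}},\qquad s\le C_1n^{\frac d{2\beta+d}}\log n,\\
M\le n^{C_1},\qquad \|\bfm\|_\infty\le n^{\frac{dD}{2\beta+d}},
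\end{gather*}
such that the ERM estimator over $\cF=\WS\cap\cF_\infty$, where
\[
\cF_\infty=\big\{f:\ \|f(x,t)\|_\infty\le C_1\sigma_t^{-1}\sqrt{\log n}\ \text{ for all }x\in\R^D,\ t>0\big\},
\]
satisfies
\[
\E\big[\cE(\widehat f)^{1/2}\big]\ \vee\ \E\big[\TV(p_0,\widehat p)\big]\le C_2\,n^{-\frac\beta{2\beta+d}}(\log n)^{5/2}.
\]
\end{theorem}

This contains the main theorem of \citet[Section~5.2]{kwon}. Their lower bounds on $\tau_{\min}$ and $\tau_{\max}$ imply ours. They allow the same width and multiplicity, and they allow
\[
L\le C_1(\log n)^6\log\log n,\qquad s\le C_1n^{\frac d{2\beta+d}}(\log n)^5\log\log n,\qquad M\le e^{C_1(\log n)^6}.
\]
Their error bound is $C_1n^{-\beta/(2\beta+d)}\{(\log n)^{2D+2\beta+1}+(\log n)^{10}\}$, which exceeds ours for all large $n$.

\begin{remark}
\citet{kwon} observe that their class can be chosen to depend on $(\beta,d)$ only through $\beta/d$. The same is true here. Our class is determined by $m=\lfloor n^{1/(2\beta/d+1)}\rfloor$ and by constants. At most $D$ pairs $(\beta,d)$ have a given ratio, so one may use the largest constants among them.
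\end{remark}

\subsection{Approximation Theory}

The main step toward Theorem~\ref{thm:main} is the following result.

\begin{theorem}\label{thm:approx}
Assume {\rm(\textbf S)} and {\rm(\textbf L)}, and fix $\kappa>0$. For every sufficiently large integer $m$, and all times with $m^{-\kappa}\le\uT\le1$ and $2\le\oT\le\kappa\log m$, there is a class $\WS$, not depending on $p_0$ or $\cI$, with
\begin{equation}\label{eq:size}
L\lesssim\log m,\quad \|\bd\|_\infty\lesssim m^{D+1},\quad s\lesssim m\log m,\quad 1\le M\le m^{O(1)},\quad \|\bfm\|_\infty\le m^D,
\end{equation}
which contains a function $f^*$ satisfying
\[
\cE(f^*)\lesssim m^{-2\beta/d}(\log m)^2,\qquad \sup_{x\in\R^D,\,t>0}\sigma_t\|f^*(x,t)\|_\infty\lesssim\sqrt{\log m}.
\]
The implied constants depend only on $(\beta,d,D,K,\tau_1,\kappa,\ut,\ot)$.
\end{theorem}

The idea is as follows. Given $X_t=x$, the noise $Z$ has a density proportional to $p_0((x+\sigma_tz)/\mu_t)e^{-\|z\|_2^2/2}$. Restricted to $\|z\|_\infty\le r\asymp\sqrt{\log m}$, this density is supported on an intersection of two boxes, which is again a box. The discontinuity of $p_0$ lies on the faces of that box, so the integrand is smooth and positive inside it. When we parametrize the box by the unit cube, its volume cancels from the mean \eqref{eq:tweedie}. Hence it does not matter how thin the box is, or whether $t$ is small or large. Quadrature turns the mean into a ratio of two sums with $m^D$ terms. All terms are values of one function, which a network with $O(m\log m)$ parameters approximates, and weight sharing pays for these parameters only once.

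\section{Discussion}\label{sec:disc}

The factorization enters only in Step~1 of the proof of Theorem~\ref{thm:approx}, where it supplies a network for $p_0$. Condition (\textbf L) turns absolute errors into relative ones, and our argument does not remove it. Weight sharing is also essential to the construction, since unsharing the parameters would multiply their number by about $m^D$. In particular, we do not recover the theorem of \citet{fan} for fully connected networks.

\appendix

\section{Auxiliary Lemmas}

\subsection{Classical Results}

Besides time reversal, we quote four results.
\begin{itemize}
\item[(A1)] \emph{Jackson's theorem} \citep[Chapter~5]{timan}. Every $g\in\cH^{\beta,K}([-1,1]^D)$ is uniformly within $C(\beta,D)Km^{-\beta}$ of a polynomial of degree at most $m$ in each variable.

\item[(A2)] \emph{Gauss--Legendre quadrature} \citep[Section~3.4]{szego}. There are distinct nodes $u_1,\dots,u_m\in(0,1)$ and weights $w_1,\dots,w_m>0$ such that $\sum_kw_kq(u_k)=\int_0^1q$ for all polynomials $q$ of degree at most $2m-1$.

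\item[(A3)] \emph{ReLU approximation} \citep[Theorem~5]{sh}. For large $m$, every $g\in\cH^{\gamma,1}([0,1]^l)$ is uniformly within $O(m^{-\gamma/l})$ of an ordinary network with depth $O(\log m)$, width $O(m)$ and $O(m\log m)$ nonzero parameters, all in $[-1,1]$. The constants depend only on $(\gamma,l)$.

\item[(A4)] \emph{Girsanov's bound} \citep[Chapter~7]{ls}. Let $Y$ solve $\mathrm dY_t=b(Y_t,t)\dd t+\sqrt{2a_t}\dd B_t$ on $[0,T]$, and let $Y'$ solve the same equation with drift $b'$. Suppose that $a$ is continuous and positive, that $b,b'$ are continuous and uniformly Lipschitz in space, and that $Y_0,Y_0'$ are square integrable. Then, identifying random vectors with their laws,
\[
\KL(Y_T,Y_T')\le\KL(Y_0,Y_0')+\int_0^T\frac{\E\|(b-b')(Y_t,t)\|_2^2}{4a_t}\dd t.
\]
\end{itemize}
For $\bj\in[m]^D$, put $u_\bj=(u_{j_1},\dots,u_{j_D})$, $w_\bj=(w_{j_1},\dots,w_{j_D})$ and $\bar w_\bj=w_{j_1}\cdots w_{j_D}$. Let $\nu_m$ be the probability measure with mass $\bar w_\bj$ at $u_\bj$, and let $\lambda$ be Lebesgue measure on $[0,1]^D$. By (A2), $\nu_m$ and $\lambda$ give the same integral to every polynomial of degree at most $2m-1$ in each variable.

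\subsection{Basic Approximation Results for Neural Networks}

Call an ordinary network \emph{small} if it has $O(1)$ inputs and outputs, depth $O(\log m)$, width $O(m)$, and $O(m\log m)$ nonzero parameters of size $m^{O(1)}$. The identity $v=\rho(v)-\rho(-v)$ lets us join networks and equalize their depths. Hence compositions and tuples of $O(1)$ small networks are small. Affine maps with coefficients of size $m^{O(1)}$, and projections onto boxes with corners of that size, are small networks.

Call a map $h$, which may depend on $m$, \emph{tame} on a box of fixed dimension if two conditions hold. First, the corners of the box and the sup-norm and Lipschitz constant of $h$ are $m^{O(1)}$. Second, for each fixed $A>0$, some small network is within $m^{-A}$ of $h$ on the box. The size constants of that network may depend on $A$.

\begin{lemma}[Tame maps]\label{lem:tame}
Tuples and compositions of $O(1)$ tame maps are tame. For fixed $c\in\mathbb N$ and $\gamma\in\R$, the following maps are tame:
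\begin{itemize}
\item[(a)] any $h$ on an interval in $[-\sqrt m,\sqrt m]$ of length at least one, such that $|h^{(k)}|\le C_km^c$ for all $k\ge0$, with $C_k$ independent of $m$;
\item[(b)] $(v,v')\mapsto vv'$ on $[-m^c,m^c]^2$;
\item[(c)] $v\mapsto v^\gamma$ on $[m^{-c},m^c]$.
\end{itemize}
\end{lemma}

\begin{proof}
The claim about tuples is clear. To approximate $h_2\circ h_1$, compose the two approximating networks, with a projection onto the box of $h_2$ in between. The error is at most the error for $h_2$ plus $\mathrm{Lip}(h_2)=m^{O(1)}$ times the error for $h_1$.

(a) After rescaling the interval to $[0,1]$, the H\"older norm of order $k$ is $O(m^{c+k/2})$. By (A3), the error is $O(m^{c+k/2}m^{-k})$. Take $k>2(A+c)$.

(b) Apply (a) to the square on $[-1,1]$, and use $vv'=m^{2c}\{(\frac{v+v'}{2m^c})^2-(\frac{v-v'}{2m^c})^2\}$.

(c) Let $\pi$ be the projection onto $[1,\sqrt m]$. Then $v=m^{-c}\prod_{k=0}^{4c-1}\pi(m^{c-k/2}v)$. Raise each factor to the power $\gamma$ by (a), and multiply by (b).
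\end{proof}

\begin{lemma}[Sums over the nodes]\label{lem:share}
If $H:\R^{3D+1}\to\R^{D+1}$ and $G:\R^{D+1}\to\R^D$ are small networks, then
\[
(x,t)\mapsto G\Big(\sum_{\bj\in[m]^D}H(x,t,u_\bj,w_\bj)\Big)
\]
belongs to a class $\WS$ satisfying \eqref{eq:size}. The widths and permutations of this class depend only on $m$, $D$ and the layer widths of $H$ and $G$.
\end{lemma}

\begin{proof}
A layer \eqref{eq:layer} can do the following. For each $\bj$, it reads a prescribed list of distinct input coordinates, applies a common affine map, and adds the result to a prescribed list of distinct output coordinates. It then applies $\rho$. To see this, pad the affine map with zeros, let $Q^{(\bj)}$ bring the first list to the front, and let $R^{(\bj)}$ send the leading coordinates to the second list.

Begin with an ordinary layer that outputs $\rho(\pm x)$, $\rho(\pm t)$ and, through its biases, $D$ copies of the positive numbers $(u_k,w_k)_{k\le m}$. In the next layer, index $\bj$ reads $\rho(\pm x)$, $\rho(\pm t)$ and, for each $i$, the pair $(u_{j_i},w_{j_i})$ from the $i$th copy. It applies the first layer of $H$ and writes to a block of its own. The other hidden layers of $H$ act within these $m^D$ blocks. At the output layer of $H$, every index writes $(H,-H)$ to one common block. This yields $\rho(\pm\sum_\bj H)$, to which we apply $G$ by ordinary layers. Each parameter of $H$ and $G$ is stored at most four times, and the first layer has $O(m)$ nonzero parameters. This gives \eqref{eq:size}.
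\end{proof}

\section{Proofs for the Approximation Theory}

Put $\eta=m^{-\beta/d}$ and $r=\sqrt{8\log(1/\eta)}$. For $(x,t)$ in the box $\Omega=[-1-r,1+r]^D\times[\uT,\oT]$ and $u\in[0,1]^D$, define coordinatewise
\begin{equation}\label{eq:window}
\begin{gathered}
a=\clip_r\Big(\frac{-\mu_t-x}{\sigma_t}\Big),\qquad b=\clip_r\Big(\frac{\mu_t-x}{\sigma_t}\Big),\\
z(u)=a+(b-a)u,\qquad y(u)=\clip_1\Big(\frac{x+\sigma_tz(u)}{\mu_t}\Big).
\end{gathered}
\end{equation}
The dependence on $(x,t)$ is suppressed. Every function of $(x,t)$ constructed below is extended beyond $\Omega$ by first projecting $(x,t)$ onto $\Omega$.

\begin{proposition}[One quadrature formula for the score]\label{prop:quad}
Let $\tilde p_\bj$, $\bj\in[m]^D$, be measurable functions on $\Omega$ with $|\tilde p_\bj-p_0(y(u_\bj))|\lesssim\eta$, and set
\[
\omega_\bj=\bar w_\bj\,\tilde p_\bj\,e^{-\|z(u_\bj)\|_2^2/2},\qquad F(x,t)=\frac{\sum_\bj\omega_\bj z(u_\bj)}{\sum_\bj\omega_\bj}.
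\]
Then $\|F\|_\infty\le r$ everywhere, and for every $t\in[\uT,\oT]$,
\[
\E\|F(X_t,t)-\sigma_tf_0(X_t,t)\|_\infty^2\lesssim r^2\eta^2.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:quad}}

By (\textbf L), the $\omega_\bj$ are positive. Thus $F$ is a convex combination of points of $[-r,r]^D$, which proves the first claim.

\emph{Step 1: reweighting.} For a probability measure $\nu$ on $[0,1]^D$ and a bounded positive function $h$, write $\langle z\rangle_{\nu,h}=\int zh\dd\nu/\int h\dd\nu$. If $|h'/h-1|\le\delta\le1/2$ holds $\nu$-almost everywhere, then
\begin{equation}\label{eq:reweight}
\big\|\langle z\rangle_{\nu,h'}-\langle z\rangle_{\nu,h}\big\|_\infty
=\frac{\big\|\int(z-\langle z\rangle_{\nu,h})(h'-h)\dd\nu\big\|_\infty}{\int h'\dd\nu}
\le\frac{2r\delta}{1-\delta}\le4r\delta.
\end{equation}

\emph{Step 2: the truncated posterior.} Fix $t$, let $S=\{\|Z\|_\infty\le r\}$, and fix $x$ with $\bbP(S\mid X_t=x)>0$. Given $X_t=x$ and $S$, the density of $Z$ is proportional to $p_0((x+\sigma_tz)/\mu_t)e^{-\|z\|_2^2/2}$ on the set
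\[
\{z:\ \|z\|_\infty\le r,\ \|x+\sigma_tz\|_\infty\le\mu_t\}.
\]
This set has positive volume. Therefore it equals $\prod_i[a_i,b_i]$, the point $(x,t)$ lies in $\Omega$, and the clipping in $y(u)$ is inactive. In particular, $y_i(u)$ and $z_i(u)$ are affine functions of $u_i$. The substitution $z=z(u)$ has a constant Jacobian, which cancels, so
\[
\E[Z\mid X_t=x,S]=\langle z\rangle_{\lambda,h},\qquad h(u)=p_0(y(u))\,e^{-\|z(u)\|_2^2/2}.
\]

\emph{Step 3: exact quadrature.} Let $q$ be the polynomial that (A1) gives for $p_0$. By (\textbf L), $|q/p_0-1|\lesssim m^{-\beta}\le\eta$ on the cube. Let $P$ be the Taylor polynomial of $e^{-v}$ at zero of degree $k=\lfloor m/4\rfloor$. For $0\le v\le Dr^2/2=O(\log m)$,
\[
|e^vP(v)-1|\le e^vv^{k+1}/(k+1)!\le\eta.
\]
Hence the polynomial $h^\circ(u)=q(y(u))\,P(\|z(u)\|_2^2/2)$ satisfies $|h^\circ/h-1|\lesssim\eta$. Both $h^\circ$ and $z_ih^\circ$ have degree at most $3m/2+1\le2m-1$ in each variable, so
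\[
\langle z\rangle_{\lambda,h^\circ}=\langle z\rangle_{\nu_m,h^\circ}.
\]
Moreover, $F=\langle z\rangle_{\nu_m,\tilde h}$ with $\tilde h(u_\bj)=\omega_\bj/\bar w_\bj$, and (\textbf L) gives $|\tilde h/h^\circ-1|\lesssim\eta$ at the nodes. Applying \eqref{eq:reweight} once under $\lambda$ and once under $\nu_m$, we obtain
\begin{equation}\label{eq:trunc}
\big\|\E[Z\mid X_t=x,S]-F(x,t)\big\|_\infty\lesssim r\eta.
\end{equation}

\emph{Step 4: the tail.} Write $F=F(X_t,t)$. By \eqref{eq:tweedie},
\[
\sigma_tf_0(X_t,t)-F=\E[(Z-F)1_S\mid X_t]+\E[(Z-F)1_{S^c}\mid X_t].
\]
The first term vanishes if $\bbP(S\mid X_t)=0$, and is $O(r\eta)$ otherwise, by \eqref{eq:trunc}. On $S^c$ we have $\|Z-F\|_\infty\le2\|Z\|_\infty$. By the Jensen and Cauchy--Schwarz inequalities, the mean square of the second term is therefore at most
\[
4\E\big[\|Z\|_\infty^21_{S^c}\big]\lesssim\bbP(S^c)^{1/2}\lesssim e^{-r^2/4}=\eta^2.\tag*{$\square$}
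\]

\subsection{Proof of Theorem~\ref{thm:approx}}

\emph{Step 1: a network for $p_0$.} After rescaling, (A3) approximates each $g_I$ by a small network within $O(m^{-\beta/|I|})=O(\eta)$; constant factors need no approximation. There are at most $2^D$ factors, all bounded by $K$. Multiplying the networks by Lemma~\ref{lem:tame}(b) gives a small network $\tilde p$ with $|\tilde p-p_0|\lesssim\eta$ on $[-1,1]^D$.

\emph{Step 2: one term of the sums.} Since $\mu_t'=-\alpha_t\mu_t$, each derivative of $\mu_t$ is bounded by a constant. By Lemma~\ref{lem:tame}(a), $\mu_t$ is tame on $[\uT,\oT]$, and $e^{-v/2}$ is tame on $[0,Dr^2]$. By \eqref{eq:musigma}, $\mu_t$ and $1-\mu_t^2$ lie in $[m^{-O(1)},1]$. Hence $\mu_t^{-1}$ and $\sigma_t^{\pm1}=(1-\mu_t^2)^{\pm1/2}$ are tame by parts (b) and (c). It follows from \eqref{eq:window} that $z$ and $y$ are tame functions of $(x,t,u)\in\Omega\times[0,1]^D$. The map
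\[
\Psi(x,t,u,w,v)=v\,w_1\cdots w_D\,e^{-\|z(u)\|_2^2/2}\,\big(z(u)/\sigma_t,\ 1\big)
\]
is then tame on $\Omega\times[0,1]^D\times[0,1]^D\times[0,2K]$.

Take a small network $\tilde y$, with values in $[-1,1]^D$, that is within $\eta^{1/(\beta\wedge1)}$ of $y$. By Step~1 and \eqref{eq:holder}, the functions $\tilde p_\bj=\tilde p(\tilde y(x,t,u_\bj))$ satisfy the hypothesis of Proposition~\ref{prop:quad}, and they take values in $[\tau_1/2,2K]$. Let $\omega_\bj$ and $F$ be as in that proposition. For a constant $A$ to be chosen, take a small network $\tilde\Psi$ within $m^{-A-D}$ of $\Psi$, and put
\[
H(x,t,u,w)=\tilde\Psi\big(x,t,u,w,\tilde p(\tilde y(x,t,u))\big).
\]
The network $H$ is small, also after the projection onto $\Omega$ is included. On $\Omega$, the sum $\sum_\bj H(x,t,u_\bj,w_\bj)$ is within $m^{-A}$ of
\[
V=\Big(\sigma_t^{-1}\sum_\bj\omega_\bj z(u_\bj),\ \sum_\bj\omega_\bj\Big).
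\]

\emph{Step 3: division.} Since $\sum_\bj\bar w_\bj=1$, we have $\frac12\tau_1e^{-Dr^2/2}\le\sum_\bj\omega_\bj\le2K$. Thus $V$ lies in a box $[-m^c,m^c]^D\times[m^{-c},m^c]$, with $c$ independent of $A$. On this box, division by the last coordinate is tame, and it maps $V$ to $F/\sigma_t$. Let $G$ be the projection onto the box, followed by a small network that performs the division within $\eta$. Division is $m^{O(1)}$-Lipschitz there, so for a large enough constant $A$,
\[
f^*(x,t)=G\Big(\sum_\bj H(x,t,u_\bj,w_\bj)\Big)\qquad\text{satisfies}\qquad\|f^*-F/\sigma_t\|_\infty\le2\eta\quad\text{on }\Omega.
\]
The size bounds for $H$ and $G$ do not depend on $p_0$ or $\cI$. Pad both networks with identity layers and zero units until their depths and widths depend only on these bounds. Lemma~\ref{lem:share} then places $f^*$ in a class $\WS$ of the required kind.

\emph{Step 4: the two bounds.} Let $x\in\R^D$ and $t>0$, and let $t'$ be the projection of $t$ onto $[\uT,\oT]$. Then $\|f^*(x,t)\|_\infty\le r/\sigma_{t'}+2\eta\lesssim r/\sigma_t$, because $\sigma_t$ is increasing and $\sigma_{\oT}\ge\sigma_2\gtrsim1$. Finally, Proposition~\ref{prop:quad} and \eqref{eq:musigma} give
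\[
\cE(f^*)\lesssim r^2\eta^2\int_{\uT}^{\oT}\sigma_t^{-2}\dd t\lesssim\eta^2(\log m)^2.\tag*{$\square$}
\]

\section{Proofs for the Convergence Rate}

Let $m=\lfloor n^{d/(2\beta+d)}\rfloor$. The times $\uT,\oT$ of Theorem~\ref{thm:main} satisfy the hypotheses of Theorem~\ref{thm:approx} for a constant $\kappa$. Take $\WS$ and $f^*$ from that theorem. Choose $C_1$ so large that the size bounds of Theorem~\ref{thm:main} hold and $f^*\in\cF=\WS\cap\cF_\infty$.

By \eqref{eq:musigma} and the definition of $\cF_\infty$, there is $B\asymp(\log n)^2$ with $0\le\ell_f\le B$ for all $f\in\cF$. Since $\ell_f(x)^{1/2}$ is an $L^2$-distance, the triangle inequality gives, for $f,g\in\cF$,
\begin{equation}\label{eq:lossdiff}
\big(\ell_f(x)-\ell_g(x)\big)^2\le4B\int_{\uT}^{\oT}\E\|(f-g)(\mu_tx-\sigma_tZ,t)\|_2^2\dd t.
\end{equation}

\begin{lemma}[A finite net]\label{lem:net}
There is $\cF'\subseteq\cF$ with $\log|\cF'|\lesssim m(\log n)^3$ such that, for every $f\in\cF$, some $f'\in\cF'$ satisfies $|\ell_f-\ell_{f'}|\le1/n$ on $[-1,1]^D$.
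\end{lemma}

\begin{lemma}[Oracle inequality]\label{lem:oracle}
$\E\,\cE(\widehat f)\le3\,\cE(f^*)+(32B\log|\cF'|+3)/n$.
\end{lemma}

\begin{lemma}[From the score to the density]\label{lem:tv}
$\TV(p_0,\widehat p)\lesssim\uT^{(\beta\wedge1)/2}+\mu_{\oT}+\cE(\widehat f)^{1/2}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:net}}

Let $\Lambda=2\|\bfm\|_\infty\|\bd\|_\infty M=n^{O(1)}$, and use the norm $\|\cdot\|_\infty$ throughout. Each layer, including the final affine one, is $\Lambda$-Lipschitz and multiplies $1+\|v\|$ by at most $\Lambda$. Changing its parameters by at most $\delta$ changes its output by at most $\Lambda\delta(1+\|v\|)$. Changing one layer at a time, we see that two networks whose parameters differ by at most $\delta$ satisfy
\[
\|f(v)-f'(v)\|\le L\Lambda^L\delta\,(1+\|v\|),\qquad L\Lambda^L=e^{O(\log^2n)}.
\]
If both lie in $\cF$ and $\delta=e^{-C\log^2n}$ with $C$ large, then \eqref{eq:lossdiff} gives $|\ell_f-\ell_{f'}|\le1/n$ on the cube. The parameter vector has $N=n^{O(1)}$ entries and at most $(N+1)^s$ possible supports. For each support, cover the possible values by at most $(2M/\delta+1)^s$ cubes of side $\delta$. Keep one member of $\cF$ from every cube that contains one. Then $\log|\cF'|\lesssim s(\log n)^2\lesssim m(\log n)^3$. \hfill$\square$

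\medskip
The same estimate shows that the empirical loss is continuous in the parameters. The parameter set of $\cF$ is compact and nonempty, so the minimum is attained.

\subsection{Proof of Lemma~\ref{lem:oracle}}

For $f\in\cF$, put $\Delta_f=\ell_f-\ell_{f^*}$. Centering at $f^*$ avoids any pointwise bound on the true score. We have $|\Delta_f|\le B$ and $\E\Delta_f(X_0)=\cE(f)-\cE(f^*)$. By \eqref{eq:lossdiff}, we also have $\E\Delta_f(X_0)^2\le8B\{\cE(f)+\cE(f^*)\}$. Let $\theta=1/(16B)$. Since $e^{-v}\le1-v+v^2$ for $|v|\le1$,
\[
\E e^{-\theta\Delta_f(X_0)}\le\exp\big(-\theta\,\E\Delta_f(X_0)+\theta^2\,\E\Delta_f(X_0)^2\big)\le\exp\Big(-\frac\theta2\{\cE(f)-3\cE(f^*)\}\Big).
\]
Hence $\xi_f=\frac12\{\cE(f)-3\cE(f^*)\}-n^{-1}\sum_i\Delta_f(X^i)$ satisfies $\E e^{n\theta\xi_f}\le1$. By Jensen's inequality,
\[
\E\max_{f\in\cF'}\xi_f\le\frac{\log|\cF'|}{n\theta}=\frac{16B\log|\cF'|}n.
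\]
Let $f'\in\cF'$ correspond to $\widehat f$ as in Lemma~\ref{lem:net}. Then $\cE(\widehat f)\le\cE(f')+1/n$. Since $\widehat f$ minimizes the empirical loss, $n^{-1}\sum_i\Delta_{f'}(X^i)\le1/n$. Therefore $\cE(\widehat f)\le3\cE(f^*)+2\max_{f\in\cF'}\xi_f+3/n$, and taking expectations completes the proof. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:tv}}

For $0<t\le1$, we have $p_t(x)=\mu_t^{-D}\E p_0((x+\sigma_tZ)/\mu_t)$ and $\mu_t\le1$. Hence
\[
\TV(p_0,p_t)=\int(p_0-p_t)_+\le\E\int_{[-1,1]^D}\Big(p_0(x)-p_0\Big(\frac{x+\sigma_tZ}{\mu_t}\Big)\Big)_+\dd x.
\]
The two arguments of $p_0$ differ by at most $\zeta=(1-\mu_t+\sigma_t\|Z\|_\infty)/\mu_t$, and $\E\zeta\lesssim\sqrt t$ by \eqref{eq:musigma}. Where $\|x\|_\infty\le1-\zeta$, the integrand is at most $K\zeta^{\beta\wedge1}$ by \eqref{eq:holder}. The rest of the cube has volume at most $2^DD\zeta$, and there the integrand is at most $K$. Thus $\TV(p_0,p_{\uT})\lesssim\uT^{(\beta\wedge1)/2}$.

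Next, condition on the data and compare \eqref{eq:reverse} with the reversed forward process. The network $\widehat f$ is Lipschitz. So is $f_0(\cdot,t)$, uniformly on $[\uT,\oT]$, because its Jacobian is $\mu_t^2\sigma_t^{-4}\Cov(X_0\mid X_t=x)-\sigma_t^{-2}\mathbb I_D$ and $X_0$ is bounded. Hence (A4) gives
\[
\KL(p_{\uT},\widehat p)\le\KL\big(p_{\oT},\cN(0,\mathbb I_D)\big)+\ot\,\cE(\widehat f).
\]
Write $\mu=\mu_{\oT}$, and note that $\mu^2\le1/2$ for large $n$. By convexity and the formula for the divergence between Gaussians, the first term is at most
\[
\tfrac12\big\{\mu^2\E\|X_0\|_2^2-D\mu^2-D\log(1-\mu^2)\big\}\le D\mu^2.
\]
Pinsker's inequality and the triangle inequality finish the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:approx} and Lemmas~\ref{lem:net} and~\ref{lem:oracle} give
\[
\E\,\cE(\widehat f)\lesssim m^{-2\beta/d}(\log n)^2+\frac{m(\log n)^5}n\lesssim n^{-\frac{2\beta}{2\beta+d}}(\log n)^5.
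\]
The bound on $\E[\cE(\widehat f)^{1/2}]$ follows by Jensen's inequality. The conditions on $\tau_{\min}$ and $\tau_{\max}$ make both $\uT^{(\beta\wedge1)/2}$ and $\mu_{\oT}$ at most $n^{-\beta/(2\beta+d)}$. Lemma~\ref{lem:tv} now gives the bound on $\E[\TV(p_0,\widehat p)]$. \hfill$\square$

\end{document}
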